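\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introprop}{Proposition}
\renewcommand{\theintroprop}{\Alph{introprop}}
\newtheorem{introthm}[introprop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Lim}{Lim}
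\newcommand{\id}{\mathrm{id}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\NN}{\mathbb N}

\title[Lifting algebra actions in derived categories]{Lifting algebra actions in derived categories and non-Fourier-Mukai functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Scalar extension, Hochschild dimension, Fourier-Mukai functor}

\begin{document}

\begin{abstract}
Rizzardo and Van den Bergh showed that an action of an algebra $B$ on an object of a derived category lifts to a complex of $B$-objects when $B$ has Hochschild dimension at most two. From non-liftable actions of certain fields they obtained non-Fourier-Mukai functors. We prove that their sufficient condition is necessary, for every algebra $B$ and every quasi-compact separated scheme other than a finite disjoint union of spectra of fields. In particular lifting fails on the projective line and on elliptic curves, where it was suspected to hold.

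For compactly generated derived categories the dividing line is pure semisimplicity. As an application we determine exactly when there is a non-Fourier-Mukai functor which factors through the generic point of the source.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, $k$ is an arbitrary field, and algebras, schemes, categories and functors are over $k$. By a theorem of Orlov \cite{Or}, a fully faithful exact functor between the bounded derived categories of two smooth projective varieties has a Fourier-Mukai kernel. Lunts and Orlov \cite[Corollary 9.13]{LO} reached the same conclusion for fully faithful functors $\Perf(X)\to D(\Qcoh(Y))$, where $X$ is projective, $\Oc_X$ has no zero dimensional torsion, and $Y$ is quasi-compact and separated. Rizzardo and Van den Bergh \cite{RV} showed that full faithfulness cannot be omitted here. Their functors come from the failure of a lifting property for scalar extensions of derived categories. In this paper we determine when that property fails. The consequences for Fourier-Mukai functors are stated after the results on lifting.

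\medskip

For a category $\mathfrak a$ and a non-zero algebra $B$, let $\mathfrak a_B$ be the category of \emph{$B$-objects}, that is, of objects of $\mathfrak a$ with an action of $B$. For a Grothendieck category $\Cc$ there is a forgetful functor
\[
F:D(\Cc_B)\to D(\Cc)_B.
\]
We write $\hd B$ for the Hochschild dimension of $B$, its projective dimension as a bimodule. Following work of Keller \cite{Ke}, Sosna \cite{So} and Rizzardo \cite{Rz}, the result below was proved in \cite{RV}.

\begin{introprop}[{\cite[Proposition B and \S10.1]{RV}}]\label{A}
The functor $F$ is essentially surjective if $\hd B\le 2$, full if $\hd B\le 1$, and faithful if $\hd B=0$.
\end{introprop}

In the other direction, let $k$ be algebraically closed of characteristic zero, and let $Y$ be a smooth connected projective variety other than a point or a curve of genus $\le1$. Then \cite[Theorem C]{RV} provides \emph{some} field $B$ of transcendence degree three for which $F$ is not essentially surjective when $\Cc=\Qcoh(Y)$. For curves of genus $\le 1$ and any field $B$, it is shown in \cite{RV} that all objects with coherent cohomology lift, and the authors suspect that $F$ is essentially surjective. Our main result refutes this, and shows that Proposition \ref{A} is sharp for \emph{every} algebra.

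\begin{introthm}\label{B} (See Theorem \ref{schemes} below.)
Let $Y$ be a quasi-compact separated scheme which is not a finite disjoint union of spectra of fields. Let $\Cc=\Qcoh(Y)$, let $B$ be any algebra and put $d=\hd B$.
\begin{enumerate}
\item $F$ is essentially surjective if and only if $d\le 2$. If $d\ge3$, some $B$-object is not even a direct summand of an object in the image of $F$.
\item $F$ is full if and only if $d\le 1$.
\item $F$ is faithful if and only if $d=0$.
\end{enumerate}
If $\dim Y>0$, the same holds for the bounded derived categories.
\end{introthm}

For the excluded schemes $F$ is essentially surjective for all $B$, so no case is left open. A finitely generated separable field extension has Hochschild dimension equal to its transcendence degree \cite{Os}. Thus every such field of transcendence degree $\ge3$ has non-liftable actions on $\mathbb P^1$, on $\mathbb A^1$, and even on $\Spec k[\epsilon]/(\epsilon^2)$. An explicit case is given in Example \ref{explicit}.

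\medskip

The phenomenon is not specific to schemes. Let us say that $F$ is \emph{controlled by} $d\in\NN\cup\{\infty\}$ if assertions (1)--(3) of Theorem \ref{B} hold. A compactly generated triangulated category is \emph{pure semisimple} if each of its objects is a coproduct of compact objects.

\begin{introthm}\label{C} (See Theorem \ref{trichotomy} below.)
Assume that $D(\Cc)$ is compactly generated, and let $B$ be any algebra.
\begin{enumerate}
\item If all short exact sequences in $\Cc$ split, $F$ is essentially surjective.
\item If they do not all split, $D(\Cc)$ is pure semisimple, and the endomorphism rings of its indecomposable compact objects have residue field $k$, then $F$ is controlled by the left global dimension of $B$.
\item If $D(\Cc)$ is not pure semisimple, $F$ is controlled by $\hd B$.
\end{enumerate}
\end{introthm}

For modules over a finite dimensional algebra over an algebraically closed field, the condition on residue fields is automatic and the three cases are exhaustive. Among quivers, \cite[Proposition 7.1]{RV} gives non-liftable field actions for the wild ones. By Theorem \ref{C} they exist for exactly the non-Dynkin ones.

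\medskip

We now return to Fourier-Mukai functors. The next result gives the precise range of the construction in \cite[Theorem D]{RV}, for the class of targets considered by Lunts and Orlov.

\begin{introthm}\label{D} (See Theorem \ref{FM} below.)
Let $X$ be an integral quasi-projective scheme with function field $L$, and let $Y$ be quasi-compact and separated. The following are equivalent.
\begin{enumerate}
\item Every exact functor $\Perf(X)\to D(\Qcoh(Y))$ which factors through the generic point of $X$ is a Fourier-Mukai functor.
\item Either $\hd L\le2$ (for perfect $k$ this means $\dim X\le 2$), or $Y$ is a finite disjoint union of spectra of fields.
\end{enumerate}
If they fail, one of the functors in \textup{(1)} is not a direct summand of any Fourier-Mukai functor, even as an additive functor. There is then also a faithful exact functor $\Perf(X)\to D(\Qcoh(Y))$ which is not a Fourier-Mukai functor.
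\end{introthm}

Since \cite{RV}, non-Fourier-Mukai functors with coherent values have been found between various smooth projective varieties \cite{RVN,RRV,CO}. In particular, Canonaco and Ornaghi \cite{CO} construct one from $\mathbb P^2$ to $\mathbb P^1$. Theorem \ref{D} goes in another direction, since its targets may be affine, zero dimensional or non-noetherian. It does not classify all exact functors, although Corollary \ref{countable} does so for the targets when $k$ is countable and algebraically closed and $\dim X\ge3$. Our non-liftable objects do not in general have coherent cohomology. For field actions on curves of genus $\le1$ this is unavoidable, by \cite[Theorem 6.2.3]{RV}.

\medskip

As in \cite[Lemma 7.2]{RV}, we obtain non-liftable objects by twisting an action with a derivation. This reduces the problem to finding bimodules of morphisms with non-zero Hochschild cohomology. In \cite{RV} these come from moduli spaces. We build them from a tree whose branches list all possible ways of trivializing a given cocycle. The guessing argument is an elementary form of Shelah's black box \cite{Sh}. This, and the device of encoding an operator by its graph, come from the realization of algebras as endomorphism algebras; see \cite{GT}. Similar tree modules over non-perfect rings occur in \cite{ST}, and Ringel \cite{Ri} showed that tame algebras behave like wild ones once large modules are allowed. We do not need any results from these works.

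The criterion for non-lifting is proved in \S\ref{homological} and the tree is constructed in \S\ref{realizing}. The remaining sections apply them.

\section{Homological preliminaries}\label{homological}
\subsection{Induced objects}
Fix $\Cc$ and $B$, and put $\Tc=D(\Cc)$. An unadorned $\Hom$ is taken in $\Tc$. We call the morphisms of $\Tc_B$ \emph{equivariant} and those of $D(\Cc_B)$ \emph{strict}, and we omit $F$ from the notation for objects.

For a $B$-bimodule $N$ we abbreviate $\HH^n(B,N)$ to $\HH^n(N)$, and we call $N$ \emph{acyclic} if $\HH^n(N)=0$ for $n>0$. If $W,W'$ are $B$-objects, then $\Hom(W,W')$ is a bimodule, and its $\HH^0$ consists of the equivariant maps. For left $B$-modules $M,M'$ one has \cite[Lemma 9.1.9]{We}
\begin{equation}\label{ext}
\HH^n(\Hom_k(M,M'))=\Ext^n_B(M,M').
\end{equation}
We will use the following precise form of Proposition \ref{A}.

\begin{proposition}[{\cite[Propositions 10.1.1--10.1.3]{RV}}]\label{positive}
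An object $Z\in\Tc_B$ is in the essential image of $F$ if $\HH^n(\Hom(Z,Z[2-n]))=0$ for all $n\ge3$. For $W,W'\in D(\Cc_B)$, the functor $F$ is surjective on morphisms $W\to W'$ if $\HH^n(\Hom(W,W'[1-n]))=0$ for all $n\ge2$. It is injective on them if $\HH^n(\Hom(W,W'[-n]))=0$ for all $n\ge1$.
\end{proposition}

A left $B$-module $M$ and an object $G\in\Tc$ give an object $M\otimes G$ of $D(\Cc_B)$, functorial in both variables. (Unadorned tensor products are over $k$.) In $\Tc$ it is a coproduct of copies of $G$, so that for every $B$-object $W$
\begin{equation}\label{tensor}
\Hom(M\otimes G,W)=\Hom_k(M,\Hom(G,W)).
\end{equation}
We call the objects $B\otimes G$ \emph{induced}. They are closed under shifts and coproducts.

\begin{lemma}\label{induced}
Let $P$ be induced. Then $\Hom(P,W)$ is acyclic for every $B$-object $W$. If $W\in D(\Cc_B)$, every equivariant map $P\to W$ comes from a unique strict map.
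\end{lemma}
\begin{proof}
Write $P=B\otimes G$. By \eqref{ext} and \eqref{tensor}, $\Hom(P,W)$ is acyclic and its $\HH^0$ is $\Hom(G,W)$. The strict maps are also given by $\Hom(G,W)$, because $B\otimes-$ and the forgetful functor $\Cc_B\to\Cc$ form an adjoint pair of exact functors.
\end{proof}

\subsection{A criterion for the failure of lifting}
Let $\Gc$ be a small full subcategory of $\Tc$ consisting of compact objects. For $W\in\Tc$, let $hW$ be the restriction of $\Hom(-,W)$ to $\Gc$. This is a right $\Gc$-module, and it carries a $B$-action if $W$ does. If $P$ is a coproduct of objects of $\Gc$, then $\Hom(P,W)=\Hom_\Gc(hP,hW)$.

\begin{definition}
A \emph{presentation} is a strict map $\phi:P_1\to P_0$ between coproducts of objects $B\otimes G$ with $G\in\Gc$, such that $h\phi$ is injective.

A $B$-object $Z$ is \emph{obstructed} if there is no equivariant map $\alpha:Z\to W$ with $W\in D(\Cc_B)$ such that $h\alpha$ has an equivariant left inverse.
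\end{definition}

An obstructed object is not a direct summand of an object in the image of $F$. The stronger property in the definition will be needed in \S\ref{nonFM}.

Complete a presentation $\phi$ to a distinguished triangle
\[
P_0[-1]\xrightarrow{p}U\xrightarrow{q}P_1\xrightarrow{\phi}P_0
\]
in $D(\Cc_B)$. Note that $hq=0$. For a $B$-object $W$, define bimodules $K(W)$ and $E(W)$ by the exact sequence
\begin{equation}\label{four}
0\to K(W)\to\Hom(P_0,W)\xrightarrow{\phi^*}\Hom(P_1,W)\to E(W)\to0.
\end{equation}
This sequence is functorial in the $\Gc$-module $hW$ with its $B$-action, and
\[
K(W)=\Hom_\Gc(\coker h\phi,hW).
\]
Composition with $q$ identifies $E(W)$ with the bimodule of maps $g:U\to W$ in $\Tc$ such that $gp=0$. All these maps satisfy $hg=0$.

\begin{proposition}\label{criterion}
Let $\phi$ be a presentation and let $V\in D(\Cc_B)$.
\begin{enumerate}
\item If $\HH^1(K(V))\ne0$, then $F$ is not injective on morphisms $U\to V$.
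\item If $\HH^2(K(V))\ne0$, then $F$ is not surjective on morphisms $U\to V$.
\item If $\HH^3(K(V))\ne0$, there is an obstructed $B$-object whose underlying object is $U\oplus V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I$ be the image of $\phi^*$ in \eqref{four} for $W=V$. The two middle terms of \eqref{four} are acyclic, so
\begin{align*}
\HH^1(K(V))&\cong\coker\bigl(\HH^0(\Hom(P_0,V))\to\HH^0(I)\bigr),\\
\HH^2(K(V))&\cong\HH^1(I)\cong\coker\bigl(\HH^0(\Hom(P_1,V))\to\HH^0(E(V))\bigr),\\
\HH^3(K(V))&\cong\HH^2(I)\cong\HH^1(E(V)).
\end{align*}
We use Lemma \ref{induced} freely in what follows.

(1) By the first formula there is a strict map $g:P_1\to V$ which factors through $\phi$ in $\Tc$ but not in $D(\Cc_B)$. Then $gq\ne0$ and $F(gq)=0$.

(2) By the second formula there is an equivariant map $g:U\to V$ with $gp=0$ which is not the composition of $q$ with an equivariant map. Suppose that $g=F(g')$. Then $g'p=0$, since $P_0[-1]$ is induced. So $g'$ is the composition of $q$ with a strict map, a contradiction.

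(3) By the third formula there is a derivation $\delta:B\to E(V)$ which is not inner. Let $Z$ be $U\oplus V$, with $b\in B$ acting by
\[
\begin{pmatrix}b&0\\ \delta(b)&b\end{pmatrix}.
\]
Since $h\delta(b)=0$, the decomposition $hZ=hU\oplus hV$ is equivariant. Suppose that $W\in D(\Cc_B)$ and that $\alpha=(\alpha_1,\alpha_2):Z\to W$ is an equivariant map such that $h\alpha$ has an equivariant left inverse. Equivariance of $\alpha$ means
\[
b\alpha_1-\alpha_1b=\alpha_2\delta(b),\qquad b\alpha_2=\alpha_2b .
\]
As $\delta(b)p=0$, the map $\alpha_1p$ is equivariant. Hence it comes from a strict map $a:P_0[-1]\to W$. The composition $a\circ\phi[-1]$ is killed by $F$ and has an induced source, so it is zero. Thus $a=a'p$ for a strict map $a':U\to W$.

Put $\theta=\alpha_1-F(a')$. Then $\theta p=0$, so $\theta\in E(W)$, and
\begin{equation}\label{inner}
b\theta-\theta b=\alpha_2\delta(b).
\end{equation}
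By assumption $h\alpha_2$ has an equivariant left inverse $hW\to hV$. It induces a bimodule map $E(W)\to E(V)$ which is left inverse to composition with $\alpha_2$. Applying this map to \eqref{inner} shows that $\delta$ is inner, a contradiction.
\end{proof}

\section{Realizing Hochschild classes}\label{realizing}
Given maps $t_n:G_n\to G_{n+1}$ for $n\in\NN=\{0,1,\dots\}$, we write $t_{i,n}=t_{n-1}\cdots t_i$ for $i\le n$, with $t_{n,n}=\id$, and we put $\tau_n=t_{0,n}$.

\begin{definition}
A sequence $G_0\xrightarrow{t_0}G_1\xrightarrow{t_1}\cdots$ of compact objects of $\Tc$ is a \emph{Bass sequence} if $\tau_n\notin\Hom(G_{n+1},G_n)\circ\tau_{n+1}$ for all $n$.
\end{definition}

\begin{theorem}\label{realization}
Assume that $\Tc$ contains a Bass sequence, and let $\Gc$ be the full subcategory on its terms. For every integer $r$ with $1\le r\le\hd B$ there are a presentation $\phi$ and an object $V\in D(\Cc_B)$ such that $\HH^r(K(V))\ne0$.
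\end{theorem}

Together with Propositions \ref{A} and \ref{criterion}, this gives:

\begin{corollary}\label{bass}
If $\Tc$ contains a Bass sequence, then $F$ is controlled by $\hd B$. If moreover $\hd B\ge3$, there is an obstructed $B$-object.
\end{corollary}

The rest of the section is devoted to the proof of Theorem \ref{realization}. Since $r\le\hd B$, we may fix a bimodule $N$ and a Hochschild cocycle $c:B^{\otimes r}\to N$ which is not a coboundary.

\subsection{Admissible sequences}
Consider the bimodule $H=\Hom_k(B^2,N^2)$, with $(bsb')(w)=b\,s(b'w)$. It receives an injective bimodule map
\[
j_H:N\to H,\qquad j_H(\xi)(w)=\xi w.
\]
Put
\[
\Lambda=\{(1,x)\mid x\in B\}\cup\{(0,1)\}\subset B^2 .
\]
Call a sequence in a vector space \emph{bounded} if it spans a finite dimensional $k$-subspace. For $v\in\Lambda$, call a sequence $(s_n)_n$ in $H$ \emph{$v$-admissible} if for each $m\in B$ there is a bounded sequence $(\xi_n)_n$ in $N$ such that
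\[
s_n(mv)=\xi_nv\qquad\text{for all }n\gg0.
\]
The sequences which are $v$-admissible for every $v\in\Lambda$ form a sub-bimodule $A$ of $H^\NN$. It contains the constant sequences $j_H(\xi)$.

\begin{lemma}\label{limit}
There is a bimodule map $A\to N$ which sends the constant sequence $j_H(\xi)$ to $\xi$, for every $\xi\in N$.
\end{lemma}
\begin{proof}
Choose a linear form $\ell:k^\NN\to k$ which sends each eventually constant sequence to its eventual value. The bounded sequences in $N$ form the bimodule $N\otimes k^\NN$. So $\Lim=\id\otimes\ell$ is a bimodule map from bounded sequences to $N$, and it ignores finitely many terms.

Let $(s_n)\in A$. As $B^2=B(1,0)+B(0,1)$, the sequence $(s_n(w))$ is bounded for each $w\in B^2$. Define $s\in H$ by $s(w)=\Lim s_n(w)$, coordinate by coordinate. Then $s(Bv)\subset Nv$ for all $v\in\Lambda$. The vectors $(1,0)$ and $(0,1)$ show that $s(m,m')=(s'(m),s''(m'))$ for linear maps $s',s'':B\to N$. The vector $(1,1)$ shows that $s'=s''$. Finally $(1,x)$ shows that $s'(mx)=s'(m)x$. Hence $s=j_H(s'(1))$, and $(s_n)\mapsto j_H^{-1}(s)$ is the required map.
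\end{proof}

\subsection{Objects attached to a tree}\label{tree}
Let $\Sigma$ be a set. A \emph{node} $\nu$ is a finite sequence in $\Sigma$, possibly empty, and $|\nu|$ is its length. A \emph{branch} is a sequence $\eta=(\eta_0,\eta_1,\dots)\in\Sigma^\NN$. We write $\eta|n=(\eta_0,\dots,\eta_{n-1})$, and likewise for nodes. Suppose that a vector $v_\eta\in\Lambda$ is given for each branch.

For a $B$-bimodule $M$, use the left action to define objects of $D(\Cc_B)$ by
\[
P_1(M)=\bigoplus_{\eta,\,n}M\otimes G_n,\qquad
P_0(M)=P_1(M)\oplus\bigoplus_\nu M^2\otimes G_{|\nu|}.
\]
Let $\phi_M:P_1(M)\to P_0(M)$ be the strict map which, on the summand $(\eta,n)$, has the following three components:
\begin{itemize}
\item the identity, to the summand $(\eta,n)$;
\item $-\id\otimes t_n$, to the summand $(\eta,n+1)$;
\item $(m\mapsto-mv_\eta)\otimes\id$, to the summand $\eta|n$.
\end{itemize}
For every compact $G$ the map $\Hom(G,\phi_M)$ is injective. Indeed, take a non-zero element of $\Hom(G,P_1(M))$ and a non-zero component $(\eta,n)$ with $n$ minimal. This component is unchanged in the image.

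Put $Q(M)=\coker h\phi_M$. This $\Gc$-module has generators
\[
e_\nu(w)\in Q(M)(G_{|\nu|}),\qquad y_{\eta,n}(m)\in Q(M)(G_n),
\]
which are $k$-linear in $w\in M^2$ and $m\in M$, and it has the relations
\begin{equation}\label{relations}
y_{\eta,n}(m)=y_{\eta,n+1}(m)\,t_n+e_{\eta|n}(mv_\eta).
\end{equation}
The algebra $B$ acts by left multiplication on $w$ and $m$.

Now $\phi=\phi_B$ is a presentation. Let $V$ be the cone of $\phi_N$. The injectivity just proved also applies to the shifts of the $G_n$, so $hV=Q(N)$. Therefore
\[
K:=K(V)=\Hom_\Gc(Q(B),Q(N)).
\]
For $\xi\in N$, the assignments $e_\nu(w)\mapsto e_\nu(\xi w)$ and $y_{\eta,n}(m)\mapsto y_{\eta,n}(\xi m)$ respect \eqref{relations}. They define an element $j_K(\xi)\in K$, and $j_K:N\to K$ is a bimodule map.

\begin{lemma}\label{coefficients}
There are bimodule maps $d_\nu:K\to H$, one for each node, such that
\begin{enumerate}
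\item $d_\nu\circ j_K=j_H$;
\item for every $f\in K$ and every branch $\eta$, the sequence $(d_{\eta|n}(f))_n$ is $v_\eta$-admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
By the definition of a Bass sequence, we can choose linear forms
\[
\pi_n:\Hom(G_0,G_n)\to k,\qquad\pi_n(\tau_n)=1,\qquad\pi_n\bigl(\Hom(G_{n+1},G_n)\,\tau_{n+1}\bigr)=0.
\]
For a node $\nu$ of length $n$, define a map of $\Gc$-modules $\kappa_\nu:Q(N)\to N^2\otimes hG_n$ by
\[
e_\nu(w)\mapsto w\otimes\id,\qquad
y_{\zeta,i}(\xi)\mapsto\xi v_\zeta\otimes t_{i,n}\quad\text{if }\zeta|n=\nu\text{ and }i\le n,
\]
and by sending all other generators to zero. The relation \eqref{relations} with index $(\zeta,i)$ only has to be checked if $\zeta|n=\nu$ and $i\le n$. For $i<n$ it holds because $t_{i,n}=t_{i+1,n}t_i$. For $i=n$ both sides are sent to $\xi v_\zeta\otimes\id$. The map $\kappa_\nu$ commutes with the action of $B$.

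For $f\in K$ and $w\in B^2$ put
\[
d_\nu(f)(w)=(\id\otimes\pi_n)\,\kappa_\nu\, f\Bigl(\sum_{i=0}^ne_{\nu|i}(w)\,\tau_i\Bigr)\in N^2.
\]
This defines a bimodule map. If $f=j_K(\xi)$, only the term $i=n$ survives $\kappa_\nu$, and the result is $\pi_n(\tau_n)\xi w=\xi w$. This proves (1).

For (2), iterate \eqref{relations} to obtain
\[
y_{\eta,0}(m)=\sum_{i=0}^ne_{\eta|i}(mv_\eta)\,\tau_i+y_{\eta,n+1}(m)\,\tau_{n+1}.
\]
Since $\kappa_{\eta|n}f$ is $\Gc$-linear, it sends the last term into $N^2\otimes\Hom(G_{n+1},G_n)\tau_{n+1}$, which $\id\otimes\pi_n$ kills. Hence
\[
d_{\eta|n}(f)(mv_\eta)=(\id\otimes\pi_n)\,\kappa_{\eta|n}(z),\qquad z=f(y_{\eta,0}(m))\in Q(N)(G_0).
\]
The element $z$ does not depend on $n$. Write it as a finite sum of terms $e_\nu(w)g$ and $y_{\zeta,i}(\xi)g$, where the $g$ are morphisms with source $G_0$. For large $n$, the map $\kappa_{\eta|n}$ kills the terms of the first kind, as well as those of the second kind with $\zeta\ne\eta$. Let the remaining terms be $y_{\eta,i_a}(\xi_a)g_a$. Then for large $n$
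\[
d_{\eta|n}(f)(mv_\eta)=\Bigl(\sum_a\pi_n(t_{i_a,n}g_a)\,\xi_a\Bigr)v_\eta .
\]
The coefficient lies in the span of the finitely many $\xi_a$, which proves (2).
\end{proof}

\subsection{The choice of the tree}
\begin{proof}[Proof of Theorem \ref{realization}]
Write $\partial$ for the Hochschild differential, and put
\[
\Sigma=\{s\in\Hom_k(B^{\otimes(r-1)},H)\mid\partial s=j_H\circ c\}.
\]
A branch $\eta\in\Sigma^\NN$ may be viewed as a cochain $B^{\otimes(r-1)}\to H^\NN$ whose coboundary is the constant sequence $j_H\circ c$. Its values cannot all lie in $A$, since Lemma \ref{limit} would then make $c$ a coboundary. So we may choose $v_\eta\in\Lambda$ such that
\begin{equation}\label{choice}
\text{some value of the cochain $\eta$ is not $v_\eta$-admissible.}
\end{equation}
Carry out the construction of \S\ref{tree} with these data. We claim that the cocycle $j_K\circ c$ is non-zero in $\HH^r(K)$.

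Suppose that $j_K\circ c=\partial f$ for some $f:B^{\otimes(r-1)}\to K$. By Lemma \ref{coefficients}(1), $d_\nu\circ f$ belongs to $\Sigma$ for every node $\nu$. We can therefore define a branch $\eta$ by the recursion
\[
\eta_n=d_{\eta|n}\circ f\qquad(n\ge0).
\]
By Lemma \ref{coefficients}(2), every value of this cochain $\eta$ is $v_\eta$-admissible. This contradicts \eqref{choice}.
\end{proof}

\section{Lifting in the compactly generated case}
In this section $\Tc=D(\Cc)$ is compactly generated, and $\gldim$ denotes left global dimension.

\begin{theorem}\label{trichotomy}
\begin{enumerate}
\item If all short exact sequences in $\Cc$ split, $F$ is essentially surjective.
\item Assume that they do not all split, that $\Tc$ is pure semisimple, and that $\End(G)$ has residue field $k$ for each indecomposable compact $G$. Then $F$ is controlled by $\gldim B$.
\item If $\Tc$ is not pure semisimple, $F$ is controlled by $\hd B$.
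\end{enumerate}
\end{theorem}

By \cite[Theorem 2.10]{Kr} and \cite[Theorem 9.3]{Be}, $\Tc$ is pure semisimple if and only if it satisfies the following two conditions.
\begin{itemize}
\item[(P1)] Each compact object is a finite sum of objects with local endomorphism rings.
\item[(P2)] For each sequence $G_0\to G_1\to\cdots$ of non-isomorphisms between indecomposable compact objects, some $\tau_n$ is zero.
\end{itemize}

\begin{lemma}\label{notpss}
If $\Tc$ is not pure semisimple, it contains a Bass sequence.
\end{lemma}
\begin{proof}
Assume that there is no Bass sequence, and let $G$ be compact. A strictly descending chain of principal left ideals of $\End(G)$ would give a Bass sequence with all terms equal to $G$. So there is no such chain, and by \cite[Theorem P]{Ba} the ring $\End(G)$ is right perfect, hence semiperfect. Idempotents split in $\Tc$, so (P1) holds.

For a sequence as in (P2), there are $n$ and $g:G_{n+1}\to G_n$ with $\tau_n=gt_n\tau_n$. The element $gt_n$ of the local ring $\End(G_n)$ is not invertible. So $1-gt_n$ is invertible and $\tau_n=0$.
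\end{proof}

\begin{lemma}\label{vanishing}
Under the hypotheses of Theorem \ref{trichotomy}(2), we have $\HH^n(\Hom(Z,W))=0$ for all $B$-objects $Z,W$ and all $n>\gldim B$.
\end{lemma}
\begin{proof}
We may assume that $\gldim B$ is finite. Let $\Gc$ consist of one representative of each isomorphism class of indecomposable compact objects. Every object of $\Tc$ is a coproduct of objects of $\Gc$, so $hZ$ is projective. For $G\in\Gc$, let $M_G(Z)$ be the value at $G$ of the quotient of $hZ$ by its radical. This is a left $B$-module.

The action map $B\otimes Z\to Z$ is equivariant and splits in $\Tc$. Its kernel $Z'$ is a $B$-object, and there are exact sequences
\begin{gather*}
0\to M_G(Z')\to B\otimes M_G(Z)\to M_G(Z)\to0,\\
0\to\Hom(Z,W)\to\Hom(B\otimes Z,W)\to\Hom(Z',W)\to0 .
\end{gather*}
The middle terms are respectively free and acyclic. By dimension shifting, it suffices to show that $\Hom(Z,W)$ is acyclic when all $M_G(Z)$ are projective.

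In that case choose $B$-linear sections $M_G(Z)\to\Hom(G,Z)$. They give an equivariant map
\[
\gamma:\bigoplus_{G\in\Gc}M_G(Z)\otimes G\to Z.
\]
As the residue fields equal $k$, the map $h\gamma$ is an isomorphism modulo radicals. By (P2), Nakayama's lemma holds for all right $\Gc$-modules. So $h\gamma$ is surjective, hence split, and its kernel is zero by the same lemma. Thus $\gamma$ is an isomorphism, and $\Hom(Z,W)$ is acyclic by \eqref{ext} and \eqref{tensor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trichotomy}]
In case (1), taking cohomology identifies $\Tc_B$ with the category of graded objects of $\Cc_B$. Each of these is the image of a complex with zero differential. Case (3) follows from Lemma \ref{notpss} and Corollary \ref{bass}.

In case (2), the positive assertions follow from Lemma \ref{vanishing} and Proposition \ref{positive}. For the negative ones, note that each object of $\Cc$ is a coproduct of compact objects, and that these summands lie in $\Cc$. As $\Ext^1_\Cc$ does not vanish identically, it is non-zero on a pair of such summands. So there is a non-split monomorphism $u:G\to G'$ in $\Cc$ between compact objects. Take $\Gc=\{G,G'\}$, and choose a linear form $\pi$ on $\End(G)$ with $\pi(\id)=1$ and $\pi(\Hom(G',G)u)=0$.

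Let $M,M'$ be left $B$-modules, and let $M_1\xrightarrow{\rho}M_0\to M\to0$ be exact with $M_0,M_1$ free. The map
\[
\phi=(\rho\otimes\id,\ \id\otimes u):M_1\otimes G\to(M_0\otimes G)\oplus(M_1\otimes G')
\]
is a monomorphism in $\Cc$, hence a presentation. For $V=M'\otimes G$, the bimodule $K(V)$ consists of the pairs of $k$-linear maps
\[
f:M_0\to M'\otimes\End(G),\qquad g:M_1\to M'\otimes\Hom(G',G)
\]
with $f(\rho(m))+g(m)u=0$ for all $m\in M_1$. For such a pair, $(\id\otimes\pi)f$ factors through $M$. This gives a bimodule map $K(V)\to\Hom_k(M,M')$, with section $f_0\mapsto(f_0\otimes\id_G,0)$. By \eqref{ext}, $\Ext^r_B(M,M')$ is a direct summand of $\HH^r(K(V))$. It remains to apply Proposition \ref{criterion}.
\end{proof}

\begin{example}
Let $\Cc=\Mod(kQ)$, where $Q$ is a finite connected quiver with at least one arrow. If $Q$ is Dynkin, every complex is a sum of shifts of finite dimensional modules with endomorphism ring $k$, so we are in case (2). Otherwise we are in case (3). Indeed, if $Q$ has an oriented cycle then (P1) fails for the projective module at one of its vertices. If it has none, $kQ$ has an infinite dimensional indecomposable module by \cite{Au}.
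\end{example}

\section{Counterexamples to lifting for schemes}
\begin{theorem}\label{schemes}
Let $Y$ be a quasi-compact separated scheme and let $\Cc=\Qcoh(Y)$. If $Y$ is a finite disjoint union of spectra of fields, then $F$ is essentially surjective. Otherwise $F$ is controlled by $\hd B$. If $\dim Y>0$, so is its restriction $D^b(\Cc_B)\to D^b(\Cc)_B$.
\end{theorem}

We begin by exhibiting Bass sequences in the affine case.

\begin{lemma}\label{rings}
Let $R$ be a commutative algebra which is not a finite product of fields. Then $D(R)$ contains a Bass sequence. If $\dim R>0$, all its terms can be taken equal to $R$.
\end{lemma}
\begin{proof}
If $\dim R>0$, choose primes $\mathfrak p\subsetneq\mathfrak q$ and $a\in\mathfrak q\setminus\mathfrak p$. Reducing modulo $\mathfrak p$ shows that $a^n\notin Ra^{n+1}$. So we may take $G_n=R$ and $t_n=a$.

Suppose that $R$ is not reduced, and choose $\epsilon\ne0$ with $\epsilon^2=0$. Let $G_n$ be the complex $R\xrightarrow{\epsilon}\cdots\xrightarrow{\epsilon}R$ in degrees $-n,\dots,0$, and let $t_n$ be the inclusion. A morphism $g:G_{n+1}\to G_n$ is represented by a chain map, with components $g_i\in R$ in degree $-i$. These satisfy
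\[
\epsilon g_0=\epsilon g_1=\dots=\epsilon g_n=0.
\]
The equation $g\tau_{n+1}=\tau_n$ would give $g_0\in1+\epsilon R$, and so $\epsilon g_0=\epsilon\ne0$. Hence we have a Bass sequence.

In the remaining case $R$ is reduced of dimension zero, so it is von Neumann regular. Since it is not a finite product of fields, it has a strictly decreasing sequence of idempotents $1=e_0>e_1>\cdots$. Take $G_n=R$ and $t_n=e_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schemes}]
The first assertion is Theorem \ref{trichotomy}(1). In the other case there is an affine open subset $j:\Spec R\to Y$ such that $R$ is not a finite product of fields. If $\dim Y>0$, we choose it with $\dim R>0$. By Lemma \ref{rings} and Corollary \ref{bass}, the functor $F$ for $\Spec R$ is controlled by $\hd B$.

The functors $j_*$ and $j^*$ are exact, because $Y$ is separated. They commute with $F$, and $j^*j_*\cong\id$. So $j_*$ carries each counterexample on $\Spec R$ to one on $Y$. The positive assertions are Proposition \ref{A}.

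If all $G_n$ equal $R$, the maps $\phi_B$ and $\phi_N$ of \S\ref{tree} are injective maps of modules. Then $U[1]$ and $V$ are modules, so all the counterexamples are bounded.
\end{proof}

For the projective line and a purely transcendental field, the tree can be replaced by a module of rank two. The use of algebraically independent power series below goes back to Corner \cite{Co}.

\begin{example}\label{explicit}
Let $L=k(x_1,x_2,x_3)$ and put $x_0=1$. Choose $\xi_0,\dots,\xi_3\in k[[t]]$ algebraically independent over $k(t)$. By linear disjointness they remain so over $L(t)$. Put
\[
e=\sum_{i=0}^3x_i\xi_i,\qquad M=\bigl(L(t)+L(t)e\bigr)\cap L[[t]].
\]
A $k[t]$-linear endomorphism $f$ of $M$ extends to a $k[[t]]$-linear endomorphism of the $t$-adic completion $L[[t]]$ of $M$. For $\lambda\in L$ write $f(\lambda)=\alpha(\lambda)+\beta(\lambda)e$, with $\alpha(\lambda),\beta(\lambda)\in L(t)$. Then
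\[
f(\lambda e)=\sum_i\alpha(\lambda x_i)\xi_i+e\sum_i\beta(\lambda x_i)\xi_i
\]
lies in $L(t)+L(t)e$. The terms quadratic in the $\xi_i$ give $\beta=0$, and the linear terms give $\alpha(\lambda x_i)=x_i\alpha(\lambda)$. So $\alpha$ is $L$-linear, and $f$ is multiplication by $\alpha(1)$. Therefore $\End_{k[t]}(M)=L[t]_{(t)}$.

This bimodule has $L$ as a direct summand, and $\HH^3(L,L)\ne0$ by the Hochschild-Kostant-Rosenberg theorem. Apply Proposition \ref{criterion}(3) with $B=L$, $\Gc=\{k[t]\}$, $V=M$, and $\phi$ a free resolution of $M$ over $L[t]$. We obtain a non-liftable action of $L$ on $M[-1]\oplus M$. Its direct image is a non-liftable object of $D^b(\Qcoh(\mathbb P^1))_L$.
\end{example}

\section{Non-Fourier-Mukai functors}\label{nonFM}
Let $X$ be integral and quasi-projective, with generic point $\iota:\Spec L\to X$, and let $Y$ be quasi-compact and separated. A Fourier-Mukai functor is a functor isomorphic to
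\[
\Phi_P=Rp_{Y*}(P\otimes^{\mathbf L}p_X^*-),\qquad P\in D(\Qcoh(X\times Y)).
\]
Since $\Perf(L)$ is the category of finite dimensional graded $L$-vector spaces, exact functors $\Perf(L)\to D(\Qcoh(Y))$ correspond to $L$-objects $Z$ of $D(\Qcoh(Y))$. Composing with $\iota^*$, we obtain the exact functors
\[
\Psi_Z:\Perf(X)\to D(\Qcoh(Y)),\qquad\Ec\mapsto H^*(\iota^*\Ec)\otimes_LZ
\]
of \cite[\S9]{RV}. These are the functors which factor through the generic point.

\begin{theorem}\label{FM}
If $\hd L\le2$, or if $Y$ is a finite disjoint union of spectra of fields, then every $\Psi_Z$ is a Fourier-Mukai functor. Otherwise there is an object $Z$ such that the additive functor $\Psi_Z$ is not a direct summand of any $\Phi_P$ on $\Perf(X)$. In that case there is also a faithful exact functor $\Perf(X)\to D(\Qcoh(Y))$ which is not a Fourier-Mukai functor.
\end{theorem}
\begin{proof}
Under either of the first two hypotheses, $Z$ lifts to an object $\widetilde Z$ of
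\[
D(\Qcoh(Y)_L)=D(\Qcoh(\Spec L\times Y)).
\]
By the projection formula, $\Psi_Z$ has the kernel $(\iota\times\id)_*\widetilde Z$.

Otherwise choose $j:\Spec R\to Y$ as in the proof of Theorem \ref{schemes}. By Corollary \ref{bass} there is an obstructed object $Z_0\in D(R)_L$. Put $Z=j_*Z_0$. Suppose that there are natural transformations
\[
\sigma:\Psi_Z\to\Phi_P,\qquad\rho:\Phi_P\to\Psi_Z
\]
on $\Perf(X)$ with $\rho\sigma=\id$. After applying $j^*$, we may assume that $Y=\Spec R$ and $Z=Z_0$.

Let $\Kc=\iota_*L$ be the sheaf of rational functions, and put $W=\Phi_P(\Kc)$. As in \cite[Lemma 9.3]{RV}, base change and the projection formula identify the $L$-object $W$ with $F((\iota\times\id)^*P)$.

Since $X$ is quasi-projective, each coherent subsheaf of $\Kc$ lies in an invertible one. Thus $\Kc$ is the directed union of its invertible subsheaves $\Lc$. For each of them $\iota^*\Lc=L$, so that $\Psi_Z(\Lc)=Z$. Under these identifications $\Psi_Z$ sends an inclusion $\Lc\subset\Lc'$ to the identity. For $\lambda\in L^\times$, it sends the multiplication map $\Lc\to\lambda\Lc$ to the action of $\lambda$. By the naturality of $\sigma$, the composition
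\[
\alpha:Z=\Psi_Z(\Lc)\xrightarrow{\sigma_\Lc}\Phi_P(\Lc)\to W
\]
is therefore independent of $\Lc$ and equivariant.

For $G\in\Perf(R)$, the functor $\Hom(G,\Phi_P(-))$ commutes with directed colimits of flat sheaves. This is seen by computing it with the \v Cech complex of a finite affine covering of $X$. Hence
\[
hW=\varinjlim_\Lc h\Phi_P(\Lc).
\]
By the naturality of $\rho$, the maps $h\rho_\Lc$ combine to an equivariant map $hW\to hZ$. It is left inverse to $h\alpha$. This is impossible, because $Z$ is obstructed.

For the last assertion, let $\Ec'$ run through the isomorphism classes in $\Perf(X)$. The exact functor $\Ec\mapsto\bigoplus_{\Ec'}\RHom(\Ec',\Ec)\otimes\Oc_Y$ is faithful. Its direct sum with $\Psi_Z$ is faithful and is not a Fourier-Mukai functor.
\end{proof}

Over a countable field, the same condition on the target is sharp for arbitrary exact functors.

\begin{corollary}\label{countable}
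Let $k$ be countable and algebraically closed, let $\dim X\ge3$, and let $Y$ be separated of finite type. Every exact functor $\Perf(X)\to D(\Qcoh(Y))$ is a Fourier-Mukai functor if and only if $Y$ is finite and reduced.
\end{corollary}
\begin{proof}
The condition is necessary by Theorem \ref{FM}. For sufficiency we may take $Y=\Spec k$. An exact functor $\Psi$ is then determined by $H^0\Psi$. The category $\Perf(X)$ is equivalent to a countable one. So by Neeman's form of the Brown--Adams theorem \cite{Ne}, every cohomological functor on it is the restriction of a representable functor on $D(\Qcoh(X))$. An object $P$ representing $\Ec\mapsto H^0\Psi(\Ec^\vee)$ is a kernel for $\Psi$.
\end{proof}

\end{document}
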